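\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The range of the Daugavet indices of thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slices, relatively weakly open subsets and convex combinations of slices of the unit ball can each be measured by radius, by diameter, and by a Daugavet index of thickness. We determine all values that the resulting nine parameters can take simultaneously. We also determine which of these occur for equivalent norms on $c_0$, and show that they then occur on every separable Banach space containing $c_0$. In particular, each such space can be renormed so that its three Daugavet indices are any given numbers $0\le a\le b\le c<2$. As an application, we answer in the negative the question of Haller, Langemets, Lima, Nadel and Rueda Zoca on the convex combination index of an $\ell_1$-sum.
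\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. Denote by $\F_s$ the family of slices of $B_X$, by $\F_w$ the family of nonempty relatively weakly open subsets of $B_X$, and by $\F_c$ the family of finite convex combinations of slices of $B_X$. For $\kappa\in\{c,w,s\}$ put
\begin{align*}
r_\kappa(X)&=\inf\Big\{\sup_{y\in C}\|x-y\|\colon C\in\F_\kappa,\ x\in X\Big\},\\
t_\kappa(X)&=\inf\Big\{\sup_{y\in C}\|x-y\|\colon C\in\F_\kappa,\ x\in S_X\Big\},\\
d_\kappa(X)&=\inf\{\diam C\colon C\in\F_\kappa\}.
\end{align*}
We call this nine-tuple the \emph{profile} of $X$. The numbers $t_w(X)$, $t_s(X)$ and $t_c(X)$ are the Daugavet indices of thickness $\mathcal T(X)$, $\mathcal T^s(X)$ and $\mathcal T^{cc}(X)$, introduced in \cite{RZ18} and \cite{HLLNR}. By Shvydkoy's lemma \cite[Lemmata~2 and~3]{Shv}, each of them equals $2$ exactly when $X$ has the Daugavet property. The conditions $d_\kappa(X)=2$ are the three diameter two properties, and $r_s(X)=1$ is Ivakhno's $r$-big slice property \cite{Iv}.

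Several papers construct spaces in which a few of these parameters take prescribed values. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca obtained $d_s=2$ with $d_w=0$ \cite{BLR1}, and $d_w=2$ with $d_c=0$ \cite{BLR2}. Haller, Langemets, Lima, Nadel and Rueda Zoca proved that $t_c=t_w=t_s$ can be any number in $[0,2]$, and that $d_c=d_s$ can be any number in $(0,2)$ \cite[Theorem~2.7 and Corollary~2.9]{HLLNR}. They also answered a question of Ivakhno with a space in which $r_s=1$ and $d_s\le\sqrt2$ \cite[Theorem~3.7]{HLLNR}. Rueda Zoca \cite{RZ23} improved this to $r_s=d_s=1$, and found spaces with $t_c\ge2-\eps$ and $r_s<1$. Later L\'opez-P\'erez, Mart\'inez Va\~n\'o and Rueda Zoca \cite{LMR} reached $r_w=d_s=1$ in an infinite $\ell_1$-sum. For renormings of a given space with a complemented copy of $c_0$ they obtained $r_w=1$ and $d_s\le1+\eps$.

In Section~\ref{sec:relations} we describe the set of all profiles (see Theorem~\ref{thm:range}): apart from Shvydkoy's lemma, the nine parameters obey only a short list of elementary inequalities. Every combination of values mentioned above is a special case. We also describe the profiles of the equivalent norms on $c_0$ (see Theorem~\ref{thm:c0}). It follows that the range of $(\mathcal T^{cc},\mathcal T,\mathcal T^s)$ is
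\[
\{(a,b,c)\colon 0\le a\le b\le c<2\}\cup\{(2,2,2)\},
\]
and that every value except $(2,2,2)$ is attained on $c_0$. Thus Shvydkoy's lemma has no approximate version, since $\mathcal T^s(X)>2-\eps$ is compatible with $\mathcal T(X)=0$.

The necessity parts of both theorems are proved in Section~\ref{sec:relations}. The sufficiency parts come from one construction, carried out in Section~\ref{sec:construction}. In Section~\ref{sec:remarks} we show that $\mathcal T^{cc}(X\oplus_1Y)$ can be smaller than both $\mathcal T^{cc}(X)$ and $\mathcal T^{cc}(Y)$. This answers \cite[Question~2.14(b)]{HLLNR}. Part (a) of that question, which concerns $\mathcal T$, was settled by Haller and Ostrak \cite{HO}.

All spaces are real. We write $B_X$ for the closed unit ball, $S_X$ for the unit sphere, and $B(x,r)=x+rB_X$. Slices are the sets $S(B_X,x^*,\alpha)=\{x\in B_X\colon x^*(x)>1-\alpha\}$ with $x^*\in S_{X^*}$ and $\alpha>0$. We order the three symbols by $c<w<s$.

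We use Bourgain's lemma \cite[Lemma~II.1]{GGMS}, which says that every member of $\F_w$ contains a member of $\F_c$. We also use three classical facts (see \cite{Fab}). At an extreme point of a weak$^*$ compact convex set, the weak$^*$ slices containing it form a neighbourhood base (Choquet). A copy of $c_0$ in a separable space is complemented (Sobczyk). If $X^*$ is separable, then the norm of $X$ is Fr\'echet differentiable at some point of $S_X$.

\section{Relations between the indices}\label{sec:relations}

Call a nine-tuple $(r_\kappa,t_\kappa,d_\kappa)_{\kappa\in\{c,w,s\}}$ of nonnegative numbers \emph{admissible} if
\begin{itemize}
\item[(A1)] $r_c\le r_w\le r_s\le1$, \ $t_c\le t_w\le t_s$, \ and \ $d_c\le d_w\le d_s$;
\item[(A2)] $r_\kappa\le t_\kappa\le d_\kappa\le2r_\kappa$ for $\kappa\in\{w,s\}$;
\item[(A3)] $d_c=2r_c$ and $r_c\le t_c\le1+r_c$;
\item[(A4)] if $t_s=2$, then $t_c=2$.
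\end{itemize}

\begin{theorem}\label{thm:range}
A nine-tuple is the profile of a Banach space if and only if it is admissible. The space can be taken separable.
\end{theorem}

\begin{theorem}\label{thm:c0}
For an admissible nine-tuple, the following are equivalent:
\begin{itemize}
\item[(i)] it is the profile of an equivalent norm on $c_0$;
\item[(ii)] every separable Banach space containing an isomorphic copy of $c_0$ has an equivalent norm with this profile;
\item[(iii)] $t_c<1+r_c$ and, for each $\kappa\in\{w,s\}$, either $t_\kappa<2r_\kappa$ or $r_\kappa=0$.
\end{itemize}
\end{theorem}

Before turning to the proofs, we record some special cases.

\begin{corollary}\label{cor:cases}
Let $Z$ be a separable Banach space containing an isomorphic copy of $c_0$. Each of the following can be achieved by an equivalent norm on $Z$:
\begin{enumerate}
\item $(\mathcal T^{cc},\mathcal T,\mathcal T^s)=(a,b,c)$, for any $0\le a\le b\le c<2$;
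\item $t_\kappa=d_\kappa=\delta$ for all $\kappa$, for any $0\le\delta<2$;
\item $(d_c,d_w,d_s)=(a,b,c)$, for any $0\le a\le b\le c\le2$;
\item $r_w=1$ and $d_c=d_w=d_s=\delta$, for any $1\le\delta\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Complete the data to a nine-tuple as follows. In (a), take $r_\kappa=\min\{1,t_\kappa\}$ and $d_\kappa=2r_\kappa$. In (b), take $r_c=\delta/2$ and $r_w=r_s=\min\{1,\delta\}$. In (c), take $r_\kappa=t_\kappa=d_\kappa/2$. In (d), take $r_c=\delta/2$, $r_s=1$ and $t_\kappa=r_\kappa$. Each tuple is admissible and satisfies Theorem~\ref{thm:c0}(iii).
\end{proof}

We now prove the necessity parts of the two theorems. The first is routine; for the case $r_c=1$ of the identity $d_c=2r_c$, see \cite[Remark~2.4]{LMR}.

\begin{proposition}\label{prop:necessary}
The profile of every Banach space $X$ is admissible.
\end{proposition}

\begin{proof}
If $X$ is finite-dimensional, then $B_X$ has slices of arbitrarily small diameter, and all nine numbers vanish. Assume that $X$ is infinite-dimensional. Then (A1) follows from $\F_s\subset\F_w$ and Bourgain's lemma. The inequalities $r_\kappa\le t_\kappa$ and $d_\kappa\le2r_\kappa$ are clear for all $\kappa$. Every member of $\F_w$ meets $S_X$, so $t_\kappa\le d_\kappa$ for $\kappa\in\{w,s\}$.

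If $C\in\F_c$, then $\frac12(C-C)$ belongs to $\F_c$ and is contained in $\frac12(\diam C)B_X$. Hence $d_c=2r_c$, and
\begin{equation}\label{eq:centred}
\text{for every $\eps>0$ there is $D\in\F_c$ with $D\subset(r_c(X)+\eps)B_X$.}
\end{equation}
This gives $t_c\le1+r_c$. Finally, (A4) is Shvydkoy's lemma.
\end{proof}

\begin{proposition}\label{prop:frechet}
If the norm of $X$ is Fr\'echet differentiable at some $x\in S_X$, then $t_c(X)<1+r_c(X)$.
\end{proposition}

\begin{proof}
Let $g\in S_{X^*}$ be the derivative at $x$. Choose $\lambda\in(0,1)$ such that $\|x+\lambda y\|\le1+\lambda g(y)+\lambda/4$ for all $y\in B_X$. On the slice $S=S(B_X,-g,1/2)$ we have $\|x+\lambda y\|\le1-\lambda/4$. With $D$ as in \eqref{eq:centred},
\[
\lambda S+(1-\lambda)D\subset B\big(-x,\,1-\lambda/4+r_c(X)+\eps\big).
\]
Since $\lambda$ does not depend on $\eps$, the result follows.
\end{proof}

\begin{proposition}\label{prop:c0}
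Let $X$ be isomorphic to $c_0$, let $\kappa\in\{w,s\}$, and suppose that $r:=r_\kappa(X)>0$. Then $t_\kappa(X)<2r$.
\end{proposition}

\begin{proof}
Assume that $t_\kappa(X)=2r$. Then $r<1$, for otherwise $t_c(X)=2$ by (A1) and (A4), contrary to Proposition~\ref{prop:frechet}. Identify $X$ with $c_0$ so that $\|\cdot\|_\infty\le\|\cdot\|\le L\|\cdot\|_\infty$ for some $L$.

The sets, vectors and functionals chosen below depend on an index $k\in\mathbb N$, which we suppress; limits and $o(1)$ refer to $k\to\infty$. Choose $C\in\F_\kappa$ and $z\in X$ with $C\subset B(z,r+o(1))$, and choose $a\in C\cap S_X$. If $\kappa=s$, we arrange that $C=S(B_X,\phi,\alpha)$, where $\alpha\le1/4$, $\alpha\to0$ and $\phi(a)>1-\alpha^2$.

We first locate $z$. Since $\|a\|=1$, we have $1-r-o(1)\le\|z\|\le1+r+o(1)$. Put $u=z/\|z\|$ and choose $y\in C$ with $\|y-u\|\ge2r-o(1)$. If $\|z\|\ge1$, then
\[
\|y-u\|=\Big\|\frac{y-z}{\|z\|}+\Big(1-\frac1{\|z\|}\Big)y\Big\|
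\le1-\frac{1-r}{\|z\|}+o(1)\le\frac{2r}{1+r}+o(1),
\]
which is impossible for large $k$. So $\|z\|<1$ and $2r-o(1)\le r+1-\|z\|$. Thus $\|z\|\to1-r$, and we may assume that $z=(1-r)u$.

\textbf{Claim.} For every fixed integer $n\ge0$ there are $g\in S_{X^*}$ and $v\in X$ such that
\begin{gather*}
g(u)\to1,\qquad g(a)\to1,\qquad g(v)\to2rn,\\
\|v\|\le2rn+o(1),\qquad \|v\|_\infty\le2+o(1).
\end{gather*}
The Claim gives $2rn\le2L$ for every $n$, which is the desired contradiction.

For $n=0$, take $v=0$ and $g$ with $g(a)=1$. Then $g(z)\ge1-r-o(1)$, so $g(u)\to1$.

Suppose that $g$ and $v$ work for $n$. Choose $N$ such that the coordinates of $v$ after the $N$th have modulus at most $1/k$. There is $C'\in\F_\kappa$ with $C'\subset C$ on which $g\ge1-o(1)$ and on which each of the first $N$ coordinates oscillates by at most $1/k$. Indeed, for $\kappa=w$ take a small weak neighbourhood of $a$ in $C$. For $\kappa=s$ put $\psi=\phi+\frac\alpha4g$. Every $y$ in the slice $\{y\in B_X\colon\psi(y)>\psi(a)-\alpha^2\}$ satisfies
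\[
\phi(y)>1-\tfrac\alpha2-2\alpha^2\ge1-\alpha\quad\text{and}\quad g(y)>g(a)-8\alpha.
\]
The corresponding weak$^*$ slice of $B_{X^{**}}$ contains an extreme point of $B_{X^{**}}$. By Choquet's lemma, we can take for $C'$ the trace on $B_X$ of a suitable weak$^*$ slice containing this point.

Fix $y\in C'$ and put
\[
h=u+(a-z)+(y-z)+v.
\]
Up to $o(1)$, the four summands have norms at most $1$, $r$, $r$ and $2rn$, and $g$ takes these values on them. Hence $\|h\|\to1+2r+2rn$ and $g(h)/\|h\|\to1$. The vector $x=z+rh/\|h\|$ lies in $B_X$ and $g(x)\to1$, so $\|x\|\to1$. As $t_\kappa(X)=2r$, there are $y'\in C'$ and $g'\in S_{X^*}$ with
\[
rg'(h)/\|h\|+g'(z-y')=g'(x-y')\ge2r-o(1).
\]
It follows that $g'(z-y')\to r$ and $g'(h)/\|h\|\to1$. Therefore the values of $g'$ on the four summands of $h$ also tend to $1$, $r$, $r$ and $2rn$. In particular, $g'(u)\to1$ and $g'(a)\to1$.

Put $v'=v+y-y'$. Then $g'(v')\to2r(n+1)$ and $\|v'\|\le2r(n+1)+o(1)$. Treating the first $N$ coordinates and the remaining ones separately, we get $\|v'\|_\infty\le\max\{\|v\|_\infty,2\}+1/k$. So $g'$ and $v'$ work for $n+1$.
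\end{proof}

\section{Spaces with prescribed indices}\label{sec:construction}

The sufficiency parts of Theorems~\ref{thm:range} and~\ref{thm:c0} both follow from the next result.

\begin{theorem}\label{thm:construction}
Let $(r_\kappa,t_\kappa,d_\kappa)_\kappa$ be admissible with $t_s<2$, and let $\theta\in[0,1]$ satisfy
\begin{equation}\label{eq:theta}
t_s\le2\theta,\qquad t_s\le(1+\theta)r_s,\qquad t_w\le(1+\theta)r_w,\qquad t_c\le\theta+r_c.
\end{equation}
Let $Y$ be a separable Banach space, possibly $\{0\}$. Then there is a separable Banach space $X$ with the given profile which contains $Y$ as a $1$-complemented subspace. If $\theta<1$, then $X$ is isomorphic to $Y\oplus c_0$.
\end{theorem}

The unit ball of $X$ will be the closed convex hull of a symmetric set $A$ and countably many convex sets $\pm K_i$. We keep certain averages of the $K_i$ small. Subject to this, we add coordinates that make the $K_i$ as large as possible. A fixed allowance $m$ lets a single $K_i$ be large without affecting long averages.

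Unit balls of the form $\overline{\co}(A\cup K\cup-K)$ with $\frac12(K-K)\subset A$ were used in \cite{BLR2} and \cite{LMR}, with $K$ built from a set of Argyros, Odell and Rosenthal \cite{AOR}. Our way of adding coordinates is modelled on the construction of Bourgain and Delbaen \cite{BD}.

\subsection*{The initial space}
We use a countable set $\mathcal B$ of \emph{blocks}. Each block $b$ has a \emph{level} $\kappa_b\in\{c,w,s\}$ and a number $R_b\ge0$, and is either \emph{diametral} or \emph{centred}. A centred block also has a number $\rho_b\in[0,1]$. The blocks are the following.
\begin{itemize}
\item At each level $\kappa\in\{w,s\}$ there is a diametral block with $R_b=d_\kappa$, a centred block with $(\rho_b,R_b)=(1,t_\kappa)$, and, for each $n\in\mathbb N$, a centred block with $(\rho_b,R_b)=(1-r_\kappa,r_\kappa+1/n)$.
\item At level $c$ there are two centred blocks, with $(\rho_b,R_b)=(1,t_c)$ and $(\rho_b,R_b)=(0,r_c)$.
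\end{itemize}
Whenever $\kappa\le\kappa_b$, we have
\begin{equation}\label{eq:blocks}
r_\kappa\le R_b\quad\text{and}\quad
\begin{cases}
t_\kappa\le R_b+\theta(1-\rho_b)&\text{if $b$ is centred},\\
\max\{t_\kappa,d_\kappa\}\le R_b&\text{if $b$ is diametral}.
\end{cases}
\end{equation}
Indeed, by (A1) it suffices to check this for $\kappa=\kappa_b$, where it follows from (A2), (A3) and \eqref{eq:theta}.

Give each block a set $I_b$ of \emph{labels}, which is a singleton if $\kappa_b=s$ and countably infinite otherwise. Let $I$ be the disjoint union of these sets. Put $m=4/(2-t_s)$, so that $m\ge2$. For finite $F\subset I_b$ define
\[
\omega_b(F)=\begin{cases}R_b\,\#F&\text{if }\kappa_b=s,\\ R_b\,\#F+m&\text{otherwise}.\end{cases}
\]
Let $\beta_b=1$ if $\kappa_b=c$. Otherwise choose $\beta_b\in[1/2,1)$, requiring $1-\rho_b\le\beta_bR_b$ if $b$ is centred. This is possible because $\rho_b=1$ or $1-\rho_b<R_b$.

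Let $X_0=Y\oplus c_0(\mathcal B\sqcup I)$. Denote the unit vectors by $u_b$ and $v_i$, and the coordinate functionals by $u_b^*$ and $v_i^*$. For $x\in X_0$ with $Y$-component $x_Y$, put
\[
\tn x\tn=\max\Big\{\|x_Y\|,\ \sup_b|u_b^*(x)|/\beta_b,\ 2\sup_i|v_i^*(x)|\Big\}.
\]
For a centred block put $z_b=\rho_bu_b$. For $i\in I_b$ put $K_{i,0}=\{p_i\}$, where
\[
p_i=\begin{cases}u_b&\text{if }\kappa_b=s,\\ u_b+v_i&\text{if }\kappa_b=w,\\ z_b+v_i&\text{if }\kappa_b=c.\end{cases}
\]

\subsection*{The recursion}
At stage $N$ we have a separable Banach space $(X_N,\tn\cdot\tn)$ with unit ball $A_N$, and nonempty convex sets $K_{i,N}\subset2A_N$ for $i\in I$. For every block $b$, every finite $F\subset I_b$ and all $y_i,y_i'\in K_{i,N}$, they satisfy
\begin{equation}\label{eq:invariant}
\begin{aligned}
\tn\textstyle\sum_{i\in F}(y_i-z_b)\tn&\le\omega_b(F)&&\text{if $b$ is centred},\\
\tn\textstyle\sum_{i\in F}(y_i-y_i')\tn&\le\omega_b(F)&&\text{if $b$ is diametral}.
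\end{aligned}
\end{equation}
This holds for $N=0$ by the choice of $\beta_b$ and because $m\ge2$. Let $\|\cdot\|$ be the norm on $X_N$ whose unit ball is
\[
\overline{\co}\Big(A_N\cup\bigcup_{i\in I}(K_{i,N}\cup-K_{i,N})\Big).
\]
Thus $\|\cdot\|\le\tn\cdot\tn\le2\|\cdot\|$. Norms of functionals always refer to $\|\cdot\|$.

An \emph{$N$-pattern} is a pair $(g,J)$ with the following properties. First, $g\in X_N^*$ and $\|g\|\le\theta$. Second, $J=(J_i)_{i\in I}$ is a family of closed intervals with $g(K_{i,N})\subset J_i\subset[-1,1]$. Third, for every block $b$, every finite $F\subset I_b$ and all $\tau_i,\tau_i'\in J_i$,
\begin{equation}\label{eq:pattern}
\begin{aligned}
\big|\textstyle\sum_{i\in F}(\tau_i-g(z_b))\big|&\le\omega_b(F)&&\text{if $b$ is centred},\\
\big|\textstyle\sum_{i\in F}(\tau_i-\tau_i')\big|&\le\omega_b(F)&&\text{if $b$ is diametral}.
\end{aligned}
\end{equation}
For example, $g=0$ and $J_i=\{0\}$ form a pattern.

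Identifying intervals with their endpoints, we view the $N$-patterns as a subset of the compact metrizable space $(B_{X_N^*},w^*)\times([-1,1]^2)^I$. Choose a countable family $(g_\gamma,J_\gamma)_{\gamma\in\Gamma_{N+1}}$ of $N$-patterns which is dense in this subset and in which each member is repeated infinitely often.

Let $X_{N+1}=X_N\oplus c_0(\Gamma_{N+1})$, with new unit vectors $e_\gamma$. For $x\in X_N$ and $\xi\in c_0(\Gamma_{N+1})$ define
\begin{align*}
f_\gamma(x+\xi)&=g_\gamma(x)+\xi(\gamma)\qquad(\gamma\in\Gamma_{N+1}),\\
\tn x+\xi\tn&=\max\Big\{\tn x\tn,\ \sup_{\gamma\in\Gamma_{N+1}}|f_\gamma(x+\xi)|\Big\},\\
K_{i,N+1}&=\{x+\xi\colon x\in K_{i,N}\text{ and }f_\gamma(x+\xi)\in J_{\gamma,i}\text{ for all }\gamma\in\Gamma_{N+1}\}.
\end{align*}
The new norm is equivalent to the product norm, and $K_{i,N+1}\subset2A_{N+1}$. By \eqref{eq:pattern}, the inequalities \eqref{eq:invariant} pass to stage $N+1$.

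By the definition of a pattern, $A_N\subset A_{N+1}$ and $K_{i,N}\subset K_{i,N+1}$. The projection onto $X_N$ maps $A_{N+1}$ into $A_N$ and $K_{i,N+1}$ into $K_{i,N}$. Hence, for both norms, $X_N$ is isometrically a $1$-complemented subspace of $X_{N+1}$.

Let $X$ be the completion of $\bigcup_NX_N$ under $\|\cdot\|$, and let $P_N\colon X\to X_N$ be the resulting norm one projections. Put $A=\bigcup_NA_N$ and $K_i=\bigcup_NK_{i,N}$. Then
\[
G:=\co\Big(A\cup\bigcup_{i\in I}(K_i\cup-K_i)\Big)
\]
is dense in $B_X$.

Extend $u_b^*$, $v_i^*$ and $f_\gamma$ to $X$ by composing with the appropriate projections. They are bounded by $1$ on $G$, so they belong to $B_{X^*}$. Moreover, $P_0K_i=\{p_i\}$, and
\begin{equation}\label{eq:A}
A=\Big\{x\in\bigcup_NX_N\colon P_0x\in A_0\text{ and }|f_\gamma(x)|\le1\text{ for all }\gamma\Big\}.
\end{equation}
We also have $\|u_b\|=1$ for every $b$. Indeed, $u_b^*(u_b)=1$, while $u_b$ is equal to $p_i$ at level $s$, is a norm limit of averages of the $p_i$ at level $w$, and belongs to $A_0$ at level $c$.

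It is convenient to add one more label $*$, with $K_{*,N}=A_N$, and to set $J_*=[-1,1]$ in every pattern.

\subsection*{Three lemmata}
The first lemma shows that a point of $G$ needs only few of the sets $\pm K_i$.

\begin{lemma}\label{lem:reduction}
If $y\in G$, then $y$ or $-y$ belongs to $\co(A\cup\bigcup_{i\in\Lambda}K_i)$, where either $\#\Lambda\le1$ or $\Lambda$ is a finite set of labels from one block of level $w$.
\end{lemma}

\begin{proof}
Write $y$ as a convex combination of a point of $A$ and as few points as possible from the sets $\pm K_i$. Suppose that two of the latter, lying in $\sigma K_i$ and $\sigma'K_j$, have opposite signs, or come from different blocks, or have different labels in a block of level $c$.

In the first two cases, all coordinates of $\frac12(\sigma p_i+\sigma'p_j)$ lie in $[-\frac12,\frac12]$. In the third case the only possible exception is the $u_b$-coordinate, and there $\beta_b=1$. So $\frac12(\sigma p_i+\sigma'p_j)\in A_0$. By \eqref{eq:A}, the midpoint of our two points lies in $A$. Moving the smaller of their two weights from each of them to this midpoint removes a term, which contradicts minimality.
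\end{proof}

The second lemma shows that every pattern is almost realized by a functional on $X$.

\begin{lemma}\label{lem:realization}
Let $(g,J)$ be an $N$-pattern, $x\in X_N$ and $\eps>0$. For $\nu=1,\dots,n$, let $i_\nu\in I\cup\{*\}$ and let $U_\nu\in\F_w$ meet $K_{i_\nu,N}$. Then there is $f\in B_{X^*}$ such that $|f(x)-g(x)|<\eps$ and, for all $\nu$,
\[
\sup f(U_\nu)>\max J_{i_\nu}-\eps,\qquad\inf f(U_\nu)<\min J_{i_\nu}+\eps.
\]
\end{lemma}

\begin{proof}
Choose $(g',J')$ in our dense family such that $g'(x)$ and the endpoints of the intervals $J'_{i_\nu}$ differ by less than $\eps$ from $g(x)$ and the endpoints of $J_{i_\nu}$. Let $\gamma_1,\gamma_2,\dots$ be distinct elements of $\Gamma_{N+1}$ that index $(g',J')$.

Take $y_\nu\in U_\nu\cap K_{i_\nu,N}$, let $\tau$ be an endpoint of $J'_{i_\nu}$, and consider
\[
y_\nu+(\tau-g'(y_\nu))e_{\gamma_k}.
\]
At this point $f_{\gamma_k}$ has the value $\tau$. Every other $f_\gamma$ with $\gamma\in\Gamma_{N+1}$ has the value $g_\gamma(y_\nu)\in J_{\gamma,i_\nu}$. So the point belongs to $K_{i_\nu,N+1}\subset B_X$. Since $(e_{\gamma_k})_k$ is weakly null, it belongs to $U_\nu$ for large $k$. There are only finitely many pairs $(\nu,\tau)$, so $f=f_{\gamma_k}$ works for large $k$.
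\end{proof}

The third lemma supplies the patterns that we need.

\begin{lemma}\label{lem:patterns}
Let $g\in X_N^*$ with $\|g\|\le\theta$, and let $H_i$ be the closure of $g(K_{i,N})$.
\begin{enumerate}
\item Let $J_i$ be closed intervals with $H_i\subset J_i\subset[-1,1]$. Suppose that, for every block $b$ and every $i\in I_b$ with $J_i\ne H_i$,
\begin{align*}
&J_i\subset\co\big(H_i\cup[g(z_b)-R_b,\,g(z_b)+R_b]\big)&&\text{if $b$ is centred},\\
&\diam J_i\le R_b&&\text{if $b$ is diametral}.
\end{align*}
Then $(g,J)$ is an $N$-pattern.
\item Suppose that $\|g\|\le t_s/2$, and let $j$ be a label from a block of level $c$ or $w$. Put $J_j=[-1,1]$ and $J_i=H_i$ for $i\ne j$. Then $(g,J)$ is an $N$-pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:invariant}, the intervals $H_i$ satisfy \eqref{eq:pattern} with $\|g\|\omega_b(F)$ in place of $\omega_b(F)$.

(a). Let $b$ be centred and $F_1=\{i\in F\colon\max J_i=\max H_i\}$. Then
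\[
\sum_{i\in F}(\max J_i-g(z_b))\le\omega_b(F_1)+R_b\,\#(F\setminus F_1)=\omega_b(F).
\]
The left endpoints are treated in the same way. For a diametral block, estimate $\sum_{i\in F}\diam J_i$ using $F_1=\{i\in F\colon J_i=H_i\}$.

(b). Only the block $b$ containing $j$ needs to be checked. Replacing $H_j$ by $[-1,1]$ increases the suprema of the left-hand sides of \eqref{eq:pattern} by at most $2$. Since $(1-t_s/2)\omega_b(F)\ge(1-t_s/2)m=2$, they remain at most $\omega_b(F)$.
\end{proof}

\subsection*{The profile of $X$}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
\textit{Step 1: the isomorphic type.} The space $X$ is separable. The projection of $X_0$ onto $Y$ maps $A_0$ onto $B_Y$ and annihilates every $p_i$. So $Y$ is isometrically a $1$-complemented subspace of $X$.

Let $\theta<1$ and $x=x_0+\xi_1+\dots+\xi_N$, where $x_0\in X_0$ and $\xi_n\in c_0(\Gamma_n)$. Put $Q=\max\{\tn x_0\tn,\max_n\|\xi_n\|_\infty\}$. We have $\|\xi_n\|_\infty\le\tn P_nx\tn+\tn P_{n-1}x\tn\le2\tn x\tn$ and
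\[
\tn P_nx\tn\le\max\big\{\tn P_{n-1}x\tn,\ \theta\tn P_{n-1}x\tn+\|\xi_n\|_\infty\big\}.
\]
By induction, $Q/2\le\tn x\tn\le Q/(1-\theta)$. Hence $X$ is isomorphic to $X_0\oplus c_0(\bigsqcup_n\Gamma_n)$, and so to $Y\oplus c_0$.

\smallskip
\textit{Step 2: upper estimates.} Let $b$ be a block, let $F\subset I_b$ have $n\ge1$ elements, and put $M=\frac1n\sum_{i\in F}K_i$. We claim that, for every $\eps>0$, some $C\in\F_{\kappa_b}$ lies within distance $\eps$ of $M$. Since $G\cap U$ is dense in $U$ for every $U\in\F_w$, it suffices to consider points of $G$ in the estimates below.

Suppose first that $\kappa_b\in\{c,s\}$, and let $i\in F$. Put $\phi_i=u_b^*$ and $\beta=\beta_b$ if $\kappa_b=s$. Put $\phi_i=v_i^*$ and $\beta=1/2$ if $\kappa_b=c$. Then $\phi_i=1$ on $K_i$, while $\phi_i\le\beta$ on $A$, on $-K_i$ and on all other sets $\pm K_j$. Therefore each $y\in G\cap S(B_X,\phi_i,\alpha)$ has the form $(1-\mu)y_i+\mu h$ with $y_i\in K_i$, $h\in B_X$ and $\mu<\alpha/(1-\beta)$. So $\|y-y_i\|\le2\alpha/(1-\beta)$. We take $C=\frac1n\sum_{i\in F}S(B_X,\phi_i,\alpha)$ with $\alpha$ small. If $\kappa_b=s$, then $n=1$ and $C$ is a slice.

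Suppose now that $\kappa_b=w$. Let $\alpha>0$ be so small that $\alpha':=\alpha+\alpha/(1-\beta_b)<1/n$, and put
\[
C=\{y\in B_X\colon u_b^*(y)>1-\alpha\text{ and }v_i^*(y)>1/n-\alpha\text{ for all }i\in F\}.
\]
This relatively weakly open set contains $\frac1n\sum_{i\in F}p_i$. Write $y\in G\cap C$ as a finite convex combination $\sum_{i\in I_b}\lambda_iy_i+\mu h$, where $y_i\in K_i$, $h\in B_X$ and $u_b^*(h)\le\beta_b$. Then $\mu<\alpha/(1-\beta_b)$. Since $v_i^*(y)\le\lambda_i+\mu$, we get $\lambda_i>1/n-\alpha'$ for $i\in F$. Hence
\[
y\in(1-n\alpha')M+n\alpha'B_X,
\]
so $y$ is within $2n\alpha'$ of $M$. This proves the claim.

By \eqref{eq:invariant}, $M\subset B(z_b,\omega_b(F)/n)$ if $b$ is centred, and $\diam M\le\omega_b(F)/n$ if $b$ is diametral. The number $\omega_b(F)/n$ equals $R_b$ at level $s$, and tends to $R_b$ as $n\to\infty$ at the other levels. Also, $z_b\in S_X$ when $\rho_b=1$. Going through the list of blocks, we obtain $r_\kappa(X)\le r_\kappa$ and $t_\kappa(X)\le t_\kappa$ for all $\kappa$, and $d_\kappa(X)\le d_\kappa$ for $\kappa\in\{w,s\}$. Finally, $d_c(X)=2r_c(X)\le d_c$.

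\smallskip
\textit{Step 3: lower estimates.} Fix $\kappa$ and $C\in\F_\kappa$, and write $r,t,d$ for $r_\kappa,t_\kappa,d_\kappa$. There are $N$, finitely many convex weights $\lambda_\nu$, signs $\sigma_\nu$, labels $i_\nu\in I\cup\{*\}$, and sets $U_\nu\in\F_w$ meeting $K_{i_\nu,N}$, such that
\[
\sum_\nu\lambda_\nu\sigma_\nu U_\nu\subset C.
\]
For $\kappa\in\{c,s\}$ this holds because every slice meets $A$ or one of the sets $\pm K_i$; for $\kappa=s$ one term suffices. For $\kappa=w$, apply Lemma~\ref{lem:reduction} to a point of $G\cap C$ and use the weak continuity of convex combinations. If $\kappa\ne c$, we may assume that all signs are positive, after replacing $C$ by $-C$ if necessary.

Let $\Lambda$ be the set of those $i_\nu$ that belong to $I$. By the choices just made, either $\Lambda$ consists of a single label from a block of level less than $\kappa$, or all labels in $\Lambda$ come from blocks of level at least $\kappa$.

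We are free to increase $N$, so by density it suffices to consider centres $x\in X_N$. For every $N$-pattern $(g,J)$, Lemma~\ref{lem:realization} gives
\begin{equation}\label{eq:lower}
\begin{aligned}
\diam C&\ge\min_\nu\diam J_{i_\nu},\\
\sup_{y\in C}\|y-x\|&\ge\min_\nu\max(\sigma_\nu J_{i_\nu})-g(x).
\end{aligned}
\end{equation}
When $\|x\|=1$, fix $g_0\in S_{X_N^*}$ with $g_0(x)=-1$.

\textit{Case 1: $\Lambda=\{j\}$, where $j$ is in a block of level less than $\kappa$.} This level is $c$ or $w$, so Lemma~\ref{lem:patterns}(b) applies. With $g=0$, \eqref{eq:lower} gives $\diam C\ge2\ge d$ and $\sup_{y\in C}\|y-x\|\ge1\ge r$. If $\|x\|=1$, take $g=(t_s/2)g_0$, which is allowed by \eqref{eq:theta}. Then
\[
\sup_{y\in C}\|y-x\|\ge1+t_s/2\ge t_s\ge t.
\]

\textit{Case 2: all labels in $\Lambda$ are in blocks of level at least $\kappa$.} Now \eqref{eq:blocks} holds for all these blocks. We use Lemma~\ref{lem:patterns}(a), always with $J_i=H_i$ for $i\in I\setminus\Lambda$.

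For the diameter, take $g=0$ and $J_i=[-d/2,d/2]$ for $i\in\Lambda$. This is a pattern, because $d/2\le r\le R_b$ for centred blocks and $d\le R_b$ for diametral ones. Hence $\diam C\ge d$.

For the radius, let $\kappa\ne c$, and take $g=0$ and $J_i=[0,r]$ for $i\in\Lambda$. This is a pattern because $r\le R_b$. All signs are positive, so $\sup_{y\in C}\|y-x\|\ge r$.

For the Daugavet index, let $\|x\|=1$ and $g=\theta g_0$. For $i\in\Lambda$ put
\[
J_i=\big[\min\{\min H_i,\theta-t\},\ \max\{\max H_i,t-\theta\}\big].
\]
Since $t\le2\theta$, we have $J_i\subset[-\theta,\theta]$. If $i$ is in a centred block $b$, then \eqref{eq:blocks} gives
\[
t-\theta\le R_b-\theta\rho_b\le R_b-|g(z_b)|.
\]
Thus $t-\theta\le g(z_b)+R_b$ and $\theta-t\ge g(z_b)-R_b$, as the lemma requires. If $i$ is in a diametral block $b$ and $J_i\ne H_i$, then $\max J_i=t-\theta$ or $\min J_i=\theta-t$. In either case $\diam J_i\le t\le R_b$. So $(g,J)$ is a pattern. We have $\max(\pm J_{i_\nu})\ge t-\theta$ for all $\nu$, including those with $i_\nu=*$. By \eqref{eq:lower},
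\[
\sup_{y\in C}\|y-x\|\ge(t-\theta)+\theta=t.
\]

We have shown that $d_\kappa(X)\ge d_\kappa$ and $t_\kappa(X)\ge t_\kappa$ for all $\kappa$, and that $r_\kappa(X)\ge r_\kappa$ for $\kappa\ne c$. Finally, $r_c(X)=d_c(X)/2\ge r_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Necessity is Proposition~\ref{prop:necessary}. Conversely, an admissible tuple satisfies \eqref{eq:theta} with $\theta=1$. So Theorem~\ref{thm:construction} applies if $t_s<2$. If $t_s=2$, then (A1)--(A4) force $(r_\kappa,t_\kappa,d_\kappa)=(1,2,2)$ for all $\kappa$. This is the profile of $C[0,1]$, which has the Daugavet property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c0}]
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) follows from Propositions~\ref{prop:frechet} and~\ref{prop:c0}. Assume (iii). Then $t_s<2$, and \eqref{eq:theta} holds for some $\theta<1$. By Sobczyk's theorem, a separable space containing $c_0$ is isomorphic to $Y\oplus c_0$ for some separable $Y$. Now Theorem~\ref{thm:construction} gives (ii).
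\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

It was proved in \cite{HLLNR} that $\mathcal T^{cc}(X\oplus_1Y)\le\min\{\mathcal T^{cc}(X),\mathcal T^{cc}(Y)\}$, and Question~2.14(b) there asks whether equality always holds. As noted in \cite{HO}, the examples that settle the corresponding question for $\mathcal T$ do not settle this one. A suitable profile does.

\begin{proposition}
There is a separable Banach space $Y$ such that
\[
\mathcal T^{cc}(c_0)=\mathcal T^{cc}(Y)=1\quad\text{and}\quad\mathcal T^{cc}(c_0\oplus_1Y)\le\tfrac12.
\]
\end{proposition}

\begin{proof}
The equality $\mathcal T^{cc}(c_0)=1$ is known; see the proof of \cite[Theorem~2.7]{HLLNR}. By Theorem~\ref{thm:range}, there is a separable $Y$ with $r_c=d_c=0$ and with the other seven parameters equal to $1$. Put $Z=c_0\oplus_1Y$ and let $\eps\in(0,1)$.

By \eqref{eq:centred}, there is a convex combination $\sum_j\lambda_jS(B_Y,y_j^*,\alpha)\subset\eps B_Y$, and we may take $\alpha\le\eps$. Since $S(B_Z,(0,y_j^*),\alpha)\subset\alpha B_{c_0}\times S(B_Y,y_j^*,\alpha)$, we have
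\[
D:=\sum_j\lambda_jS(B_Z,(0,y_j^*),\alpha)\subset2\eps B_Z.
\]
If $(x,y)$ belongs to $S:=S(B_Z,(e_1^*,0),\eps)$, then $\|y\|<\eps$ and $\|x-2e_1\|_\infty\le1+\eps$. Consequently,
\[
\tfrac12S+\tfrac12D\subset B\big((e_1,0),\tfrac12+2\eps\big).\qedhere
\]
\end{proof}

\begin{remark}
Separability can be dropped if only radii and diameters are prescribed. Suppose that an admissible tuple has $t_\kappa=r_\kappa$ for all $\kappa$, and run the construction with $\theta=0$ and an arbitrary Banach space $Y$. All patterns then have $g=0$, so countable dense families of patterns still exist. The identification of the isomorphic type in Step~1, the whole of Step~2, and the estimates for radii and diameters in Step~3 use neither \eqref{eq:theta} nor the separability of $Y$. The remaining estimate follows from $t_\kappa(X)\ge r_\kappa(X)$.

Hence parts (c) and (d) of Corollary~\ref{cor:cases} hold for every Banach space with a complemented copy of $c_0$. For $\delta=1$, part (d) gives the optimal form of \cite[Theorem~3.2]{LMR}.
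\end{remark}

For the tuples excluded by Theorem~\ref{thm:c0}(iii) we have to take $\theta=1$, and we have not identified the isomorphic type of the resulting space. A space that admits all profiles must in particular admit a norm with the Daugavet property. This suggests the following.

\begin{ques}
Is every admissible nine-tuple the profile of an equivalent norm on $C[0,1]$? Is the same true for every separable Banach space with the Daugavet property?
\end{ques}

\end{document}
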